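\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal{B}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Limits of the Variance Test for Ultrametricity in the Edwards-Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a Letter \cite{CGGPV}, and in their reply \cite{Rep} to a comment by T.~J\"org and
F.~Krzakala \cite{JK}, Contucci, Giardin\`a, Giberti, Parisi and Vernia used a finite size
test of ultrametricity for the Edwards-Anderson (EA) model. One orders the link overlaps of
three replicas and sets $X=Q_{med}-Q_{min}$ and $Y=Q_{max}-Q_{med}$. Replica symmetry
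breaking (RSB) \cite{MPV} predicts
\be\label{rsb}
X=0,\qquad
Y=\begin{cases}0&\text{with probability }1/4,\\ |Q-Q'|&\text{with probability }3/4,\end{cases}
\ee
where $Q,Q'$ are independent variables with the quenched overlap law $P(Q)$. The test is
passed when $\Var X/\Var Q$ tends to zero and $\Var Y/\Var Q$ does not, as was observed in
three dimensions. J\"org and Krzakala objected that a droplet phase \cite{FH} might imitate
(\ref{rsb}). The main result of \cite{Rep} is numerical: in two dimensions both ratios appear
to vanish, and from this the test is judged to be reliable.

Here we replace the extrapolation by theorems that hold in every dimension. For Gaussian
couplings the outcome is the following.

\noindent
The ratio $\Var Y/\Var Q$ never tends to zero, so the second half of the test is passed in
every phase. The first half is passed, and (\ref{rsb}) holds to leading order, whenever the
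variance of $Q$ comes from rare low values of a single size. This is the shape of $P(Q)$ in
the droplet theory. No assumption on three replicas or on the number of states is needed.

To state the results, consider a finite graph with $N\ge1$ edges. For $e=xy$ put
$\sigma_e=\sigma_x\sigma_y$. The Gibbs weight is proportional to $e^{\beta H(\sigma)}$, where
$H(\sigma)=\sum_eJ_e\sigma_e$ and $0<\beta<\infty$. The $J_e$ are independent standard
Gaussians unless otherwise stated. The link overlap of two replicas is
$Q_{kl}=N^{-1}\sum_e\sigma^k_e\sigma^l_e$, and $q$ denotes the standard overlap. We write
$\av{\cdot}$ for the Gibbs average at fixed $J$, while $\E$, $\Prob$ and $\Var$ refer to
couplings and replicas together.

\head{Theorem 1.} {\it (a) On every graph and at every temperature,
$\Var X+\Var Y\ge\frac1{20}\Var Q$.

(b) For all $\Delta$ and $\beta_0>0$ there is $c>0$ such that
\[
\Var Y\ge c\,\Var Q
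\]
on every graph with degrees at most $\Delta$ and for every $\beta\ge\beta_0$.}

\medskip
In the next statement $R$ stands for either $Q$ or $q^2$, and $X,Y$ are formed from $R$. We
put $Z=R-\E R$ and $V=\Var R>0$. Limits are taken along an arbitrary sequence of graphs and
temperatures, and the scale $a>0$ may vary along it.

\head{Theorem 2.} {\it Suppose that the law of the single overlap $R$ satisfies
\begin{align}
&\E\,e^{KZ/\sqrt V}\to1\quad\text{for every }K>0,\tag{D1}\\
&\lim_{K\to\infty}\limsup\ V^{-1}\,\E\big[Z^2;\ |Z|\notin[a/K,Ka]\big]=0 .\tag{D2}
\end{align}
Then $Z\to0$ in probability, so the overlap distribution is asymptotically trivial, and yet
\be\label{main}
\frac{\Var X}{\Var R}\to0,\qquad \frac{\Var Y}{\Var R}\to\frac32 .
\ee
Moreover, for $\varphi$ continuous with compact support in $(0,\infty)$ and $R'$ an independent
copy of $R$,
\be\label{shape}
\E\,\varphi(Y/a)=\tfrac34\,\E\,\varphi(|R-R'|/a)+o(V/a^2).
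\ee}

Condition (D1) says that upward fluctuations are negligible on the scale $\sqrt V$. Condition
(D2) says that the variance comes from deviations of size $a$. These have probability of order
$V/a^2$, so (\ref{shape}) is the RSB law (\ref{rsb}) with a small {\it relative} error.

Both conditions are predictions of droplet scaling, by the following heuristic count, which is
not used in the proofs. In a cube of side $L$ there are $(L/\ell)^d$ droplets of size $\ell$.
Each is thermally active with probability of order $\ell^{-\theta}$ and then lowers $Q$ by an
amount of order $\ell^{d_s}/L^d$. If $0<\theta<2d_s-d$ the largest droplets dominate the
variance, with $a=L^{d_s-d}$ and $V\sim a^2L^{-\theta}$, and the frequent small ones produce
fluctuations $o(\sqrt V)$. The three-dimensional estimates $\theta\approx0.2$ and
$d_s\approx2.6$ \cite{PY} lie in this range. Cases in which (D1) and (D2) can be proved are
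given after the proofs.

The data of \cite{JK} are for Gaussian couplings, those of \cite{CGGPV,Rep} for $J_e=\pm1$.
In the latter case we have a weaker statement.

\head{Proposition 3.} {\it For $J_e=\pm1$ on the $d$-dimensional torus and fixed $\beta$ there
is $c>0$ such that $\Var X\ge c/N$ and $\Var Y\ge c/N$ for all large $N$.}

\medskip
Hence neither ratio can vanish at a fixed temperature unless $N\Var Q$ diverges. In particular
the law $\Var X/\Var Q\sim L^{-2}$, fitted in \cite{Rep} for $d=2$, cannot hold at a fixed
temperature at which $\Var Q\to0$.

We recall the closest earlier work. The Ghirlanda-Guerra identities \cite{GG} were proved for
the link overlap, on average over the temperature, in \cite{CG}. After a generic perturbation
of the Hamiltonian they give ultrametricity \cite{CMS,Pan}. Ultrametricity of local overlaps as
$d\to\infty$ is proved in \cite{ALMP}. These results have absolute errors $o(1)$, so they do
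not control ratios whose denominator $\Var Q$ vanishes. That such ratios may take their mean
field values without RSB was argued for Guerra's parameter in \cite{BBDM,RS}, and suggested
for (\ref{rsb}) in \cite{JK}. We use the fact that the couplings have a log-concave law when
replicas are conditioned on. This idea is not ours: see \cite{ALMP} and the papers cited there.

We begin the proofs with two inequalities. For a function $g$ write $g_{kl}=g(R_{kl})$.

\head{Lemma 4.} {\it The symmetric bilinear form
\[
\B(g,g')=\E\,g_{12}g'_{12}-2\,\E\,g_{12}g'_{13}+\E g_{12}\,\E g'_{12}
\]
satisfies $0\le\B(g,g)\le\E g_{12}^2$.}

\smallskip\noindent{\it Proof.} Fix $\sigma^1$ and regard $g=g(R(\sigma^1,\sigma))$ as a
function of $\sigma$. Up to a constant factor, $\E[\av{e^{tg}}^{-1}\,|\,\sigma^1]$ equals
\[
\int dJ\,\exp\Big(-\tfrac12|J|^2+\beta H(\sigma^1)-\log\sum_\sigma e^{\beta H(\sigma)+tg}\Big).
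\]
The exponent is jointly concave in $(J,t)$. By Pr\'ekopa's theorem \cite{Pre}, marginals of
log-concave functions are log-concave, so the logarithm of the integral is concave in $t$. Its
second derivative at $t=0$ is $\Var(\av g\,|\,\sigma^1)-\E[\av{g^2}-\av g^2\,|\,\sigma^1]$. By
gauge invariance these conditional moments do not depend on $\sigma^1$, and the derivative
equals $-\B(g,g)$. The upper bound follows from $\E g_{12}g_{13}=\E\av g^2\ge(\E g_{12})^2$.
\eop

\head{Lemma 5.} {\it For any law of the couplings, $\E X^2\le20\,\Var X$ and
$\E Y^2\le20\,\Var Y$.}

\smallskip\noindent{\it Proof.} We have
$\E\cos t(Q_{12}-Q_{13})=\E|\av{e^{itQ(\sigma^1,\cdot)}}|^2\ge0$. The three differences of
overlaps have moduli $X$, $Y$ and $X+Y$. Summing over them,
\[
0\le\E[\cos tY+\cos tX+\cos t(X+Y)]\le\E\big[\cos tY+2|\cos(tY/2)|\big].
\]
We may assume $\E Y>0$. Take $t=\pi/\E Y$ and $\delta=t(Y-\E Y)$. The last bracket is at most
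$-1+\delta^2/2+|\delta|$, so $\|\delta\|_2\ge\sqrt3-1$. This gives
$(\E Y)^2\le\pi^2(\sqrt3-1)^{-2}\Var Y\le19\,\Var Y$. The argument for $X$ is the same.
\eop

\noindent{\it Proof of Theorem 1(a).} Take $R=Q$. Lemma 4 with $g=Z$ gives
$\E Z_{12}Z_{13}\le V/2$. Therefore
\[
3\,\E(X^2+Y^2)\ge\E[X^2+Y^2+(X+Y)^2]=3\,\E(Z_{12}-Z_{13})^2\ge3V,
\]
and Lemma 5 concludes. \eop

\noindent{\it Proof of Proposition 3.} Choose a set $I$ of order $N$ sites at mutual distance
at least 3. Given all other spins, each spin takes either value with probability at least
$p=(1+e^{4d\beta})^{-1}$. We can write $N(Q_{12}-Q_{13})=\sum_{x\in I}c_x\sigma^2_x+c'$, where
the integers $c_x=\sigma^1_x\sum_{y\sim x}\sigma^1_y\sigma^2_y$ and $c'$ do not involve
$(\sigma^2_x)_{x\in I}$. Flipping one neighbour of $x$ in $\sigma^2$ changes $c_x$ and no other
coefficient. So, with probability tending to one, at least $p|I|/2$ coefficients are nonzero.
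The spins $\sigma^2_x$, $x\in I$, are independent given everything else, and the
Kolmogorov-Rogozin inequality \cite{Pet} gives
$\Prob(|Q_{12}-Q_{13}|\le\delta/\sqrt N)\le C\delta+o(1)$. For small $\delta$, both $X$ and $Y$
thus exceed $\delta/\sqrt N$ with probability at least $1/2$. Now apply Lemma 5. \eop

Part (b) of Theorem 1 needs two more lemmas, in which $R=Q$. The first is the usual integration
by parts \cite{GG,CG}, with the error bounded in units of $\sqrt V$. Put
$h_k=(H(\sigma^k)-\E H(\sigma^1))/(\beta N)$.

\head{Lemma 6.} {\it For $k\le n$ and any function $f$ of $\sigma^1,\dots,\sigma^n$,
\be\label{gg}
\E\Big[f\Big(nZ_{k,n+1}-\sum_{l\le n,\,l\ne k}Z_{kl}\Big)\Big]=-\E[f\,h_k].
\ee
If the degrees are at most $\Delta$ and $\beta\ge\beta_0$, then
$\|h_k\|_4\le C(\Delta,\beta_0)\sqrt V$.}

\smallskip\noindent{\it Proof.} Given the $n$ replicas, $J$ has density proportional to
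$e^{-U}$, with the convex potential
\[
U=\tfrac12|J|^2-\beta\sum_{l\le n}H(\sigma^l)+n\log\sum_\sigma e^{\beta H(\sigma)}.
\]
Let $\partial$ be the derivative in $J$ along the vector $(\sigma^k_e)_e$. Then
\[
\partial U=H(\sigma^k)-\beta N\sum_{l\le n}Q_{kl}+n\beta N\av{Q(\sigma^k,\cdot)}
\]
has conditional mean zero. For $n=1$ this gives $\E H(\sigma^1)=\beta N(1-\E Q)$, and the
general case then gives (\ref{gg}).

For $n=1$ we have $\partial U=\beta N(h_1+\av{Z(\sigma^1,\cdot)})$ and
$\E(\partial U)^2=\E\,\partial^2U\le N+\beta^2N^2V$. Hence
\[
\|h_1\|_2\le\big(V+\beta^{-2}N^{-1}\big)^{1/2}+\sqrt V.
\]
Given $\sigma^1$, the variable $h_1$ is an affine function of a log-concave vector, and by gauge
invariance its law does not depend on $\sigma^1$. It is therefore centred and log-concave, and
$\|h_1\|_4\le C\|h_1\|_2$ with a universal constant \cite{Bor}.

It remains to show that $V\ge c/(\beta^2N)$. Let $m_e=\av{\sigma_e}$, and let $\Gamma$ be the
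thermal covariance matrix of the $\sigma_e$. Since $\Gamma$ is positive semidefinite,
\[
N^2V\ge N^2\,\E\big[\av{Q_{12}^2}-\av{Q_{12}}^2\big]
=\E\sum_{e,e'}\big(\Gamma_{ee'}^2+2m_e\Gamma_{ee'}m_{e'}\big)\ge\sum_e\E(1-m_e^2)^2 .
\]
Now $m_e=\tanh\beta(J_e+K_e)$ with $K_e$ independent of $J_e$. Flipping an endpoint of $e$ shows
that $|K_e|$ is at most the sum of the other $|J_{e'}|$ at that endpoint, so $|K_e|\le2\Delta$
with probability at least $1/2$. Thus $\beta|J_e+K_e|\le1$ with probability at least
$c(\Delta)\min(1,1/\beta)$, which is enough for $\beta\ge\beta_0$. \eop

The second lemma says that an array with the positivity of an overlap cannot have $Y=0$ unless
it is constant. For a symmetric array $(\zeta_{kl})_{k\ne l}$, distinct indices $k,k',l,l',r$
and a bounded Borel function $\psi$, consider the inequality
\be\label{pos}
\E\big[(\zeta_{kl}-\zeta_{kl'}-\zeta_{k'l}+\zeta_{k'l'})\,\psi(\zeta_{kr})\psi(\zeta_{lr})\big]\ge0 .
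\ee
Overlaps satisfy it conditionally on $J$ and on any replicas other than $k,k',l,l'$. Indeed the
conditional expectation for $Q_{kl}$ is
$N^{-1}\sum_e(\av{\psi\sigma_e}-\av\psi\av{\sigma_e})^2$. The inequality passes to limits in law
of arrays bounded in $L^2$, first for continuous $\psi$ and then for all $\psi$ by dominated
convergence.

\head{Lemma 7.} {\it Let $\zeta$ be an infinite, exchangeable, integrable array satisfying
(\ref{pos}). If the two largest entries of every triangle are almost surely equal, then almost
surely all entries are equal.}

\smallskip\noindent{\it Proof.} For each $t$, the relation $\zeta_{kl}\le t$ defines a
partition of the indices. Give its blocks independent uniform labels. By de Finetti's theorem
the pairs (label of $k$, $\zeta_{kr}$), $k\ne r$, are independent given their limiting empirical
law $\pi$. Replace the four entries in the first factor of (\ref{pos}) by the indicators that
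they are at most $t$. The expectation becomes
\[
D(t)=\E\sum_{A}\big(\pi(\psi1_A)-\pi(\psi)\pi(A)\big)^2\ge0,
\]
where $A$ runs over the blocks of positive frequency. Since
$\zeta_{kl}=\int(1_{t\ge0}-1_{\zeta_{kl}\le t})\,dt$, inequality (\ref{pos}) reads
$\int D(t)\,dt\le0$. The function $D$ is right continuous, so it vanishes identically, for every
$\psi$. Take $\psi=1_{(-\infty,t]}$. If the block of $r$ has frequency $p$, it contributes
$p^2(1-p)^2$, so $p\in\{0,1\}$. Thus for each rational $t$ either all entries of row $r$ are at
most $t$ or none is. Every row is constant, and hence so is the array. \eop

\noindent{\it Proof of Theorem 1(b).} If the claim fails, then by Lemma 5 there is a sequence of
systems with $\E Y^2=o(V)$. Put $\xi_{kl}=Z_{kl}/\sqrt V$, so that $\E\xi_{kl}^2=1$.

Any subsequential limit in law of $\xi$ satisfies the hypotheses of Lemma 7, so all its entries
equal one variable $\xi_\infty$. For bounded continuous $g$, Lemma 4 gives in the limit
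$\Var\,g(\xi_\infty)\le0$. Hence $\xi_\infty$ is constant, and it is zero because
$\E\xi_{12}=0$. So $\xi_{12}\to0$ in probability and, being bounded in $L^2$, also in $L^{4/3}$.
By Lemma 6 and H\"older's inequality,
\be\label{err}
\E|\xi_{12}h_k|/\sqrt V\to0 .
\ee

The variance therefore comes from rare events. To look at them we use the probability measure
$\E^*[\,\cdot\,]=\E[\xi_{12}^2\;\cdot\,]$ and the array $\zeta_{kl}=\xi_{kl}/|\xi_{12}|$. We have
$\E^*\zeta_{kl}^2\le1$, and in each triangle the mean square gap between the two largest entries
is at most $\E Y^2/V$. Pass to a limit in law along a subsequence. In the limit
$\zeta_{12}=\pm1$, the two largest entries of every triangle are equal, and the law is invariant
under permutations of $\{3,4,\dots\}$. Inequality (\ref{pos}) holds for these indices, so by
Lemma 7 all $\zeta_{kl}$ with $k,l\ge3$ equal $\zeta_{34}$.

Consider the triangles $(1,k,l)$ with $k,l\ge3$. At most one $\zeta_{1k}$ can be smaller than
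$\zeta_{34}$, so by exchangeability none is. It follows that all the $\zeta_{1k}$ are equal. The
same is true of the $\zeta_{2k}$.

Apply (\ref{gg}) with $|\xi_{12}|f/\sqrt V$ in place of $f$, where $f$ is a bounded continuous
function of the entries of $\zeta$ among the first $n\ge2$ replicas. By (\ref{err}) the limit
array obeys
\[
\E^*\Big[f\Big(n\zeta_{k,n+1}-\sum_{l\le n,\,l\ne k}\zeta_{kl}\Big)\Big]=0 .
\]
The cases $n=3$, $k=1,2$ give $\zeta_{13}=\zeta_{23}=\zeta_{12}/2$. The case $n=4$, $k=3$ then
gives $\zeta_{34}=\zeta_{12}/3$. The triangle $(1,2,3)$ has entries
$\zeta_{12}\cdot(1,\frac12,\frac12)$, which forces $\zeta_{12}=-1$. But then the triangle
$(1,3,4)$ has entries $(-\frac12,-\frac12,-\frac13)$, with a unique largest one. This is a
contradiction. \eop

Equations (\ref{gg}) and (\ref{err}) have a further consequence. Suppose that the degrees are
bounded, $\beta\ge\beta_0$ and $Z/\sqrt V\to0$ in probability. Taking $f=\xi_{12}/\sqrt V$ with
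$(n,k)=(2,1)$ and $(3,3)$ gives $\E\xi_{12}\xi_{13}\to1/2$ and $\E\xi_{12}\xi_{34}\to1/3$. Thus
$\Var\av Q/\Var Q\to1/3$, the link overlap version of the value conjectured in \cite{RS}.

We turn to Theorem 2. Both overlaps have the form $R(\sigma,\sigma')=w(\sigma)\cdot w(\sigma')$
for a vector $w$ of normalized spin products. At fixed $J$ let $m=\av w$, let $\Gamma$ be the
thermal covariance matrix of $w$, and let $\kappa_1\ge\kappa_2\ge\dots\ge0$ be its eigenvalues.
Put
\[
s=\av{Z_{12}},\qquad S=\sum_i\kappa_i^2,\qquad S'=\sum_{i\ge2}\kappa_i^2 .
\]
Let $u_k=m\cdot(w(\sigma^k)-m)$, and let $v_k$ be the component of $w(\sigma^k)-m$ along a top
unit eigenvector of $\Gamma$. Then
\be\label{dec}
Z_{kl}=s+u_k+u_l+v_kv_l+\rho_{kl},\qquad \av{v_k^2}=\kappa_1,\qquad\av{\rho_{kl}^2}=S' .
\ee
We have $\av{Z_{12}^2}=s^2+2\av{u_1^2}+S$ and $\av{Z_{12}Z_{13}}=s^2+\av{u_1^2}$, so
\be\label{BZ}
\B(Z,Z)=\E(S-s^2).
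\ee
The next lemma bounds the spectrum by the upper tail of the overlap, sample by sample.

\head{Lemma 8.} {\it For $\lambda>0$ and any numbers $0\le b_i<1$,
\[
\log\av{e^{\lambda Z_{12}}}\ge\lambda s+\lambda\sum_ib_i\kappa_i+\frac12\sum_i\log(1-b_i^2).
\]}

\noindent{\it Proof.} By rescaling $w$ we may take $\lambda=1$. The kernel $e^{x\cdot y}$ is
positive semidefinite, so the form $k(\mu,\mu')=\iint e^{x\cdot y}\mu(dx)\mu'(dy)$ obeys the
Cauchy-Schwarz inequality. Let $\mu$ be the Gibbs law of $w$. Let $B$ be the matrix with entries
$b_i$ on the diagonal in the eigenbasis of $\Gamma$, and let $\gamma$ be the Gaussian law with
mean $(1-B)m$ and covariance $B$. Gaussian integration and Jensen's inequality give
\begin{align*}
\log k(\gamma,\gamma)&=m\cdot(1-B)m-\tfrac12\textstyle\sum_i\log(1-b_i^2),\\
\log k(\mu,\gamma)&=\log\av{e^{w\cdot(1-B)m+w\cdot Bw/2}}
\ge m\cdot(1-B)m+\tfrac12\,m\cdot Bm+\tfrac12\,\mathrm{tr}\,B\Gamma .
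\end{align*}
Insert these in $\log k(\mu,\mu)\ge2\log k(\mu,\gamma)-\log k(\gamma,\gamma)$, and use
$k(\mu,\mu)=\av{e^{R_{12}}}$ and $|m|^2=\av{R_{12}}$. \eop

\noindent{\it Proof of Theorem 2.} By (D1), $\E(e^{KZ/\sqrt V}-1)^2\to0$ for every $K>0$. Hence
$Z/\sqrt V\to0$ in probability and $\E Z_+^2=o(V)$. Since $\E Z=0$, also $\E|Z|=o(\sqrt V)$. As
$V\le1$, we have $Z\to0$ in probability. By (D2), $\sqrt V=O(a)$.

{\it Step 1: only one thermal mode contributes.} Fix $M>0$ and put
$\Lambda=\sum_i\kappa_i\min(1,M\kappa_i/\sqrt V)$. Apply Lemma 8 with $\lambda=K/\sqrt V$ and
$b_i=\eta\min(1,M\kappa_i/\sqrt V)$, where $0<\eta<1$. Since
$-\log(1-b_i^2)\le Mb_i\kappa_i/((1-\eta^2)\sqrt V)$, we get
\[
\eta\Big(1-\frac{M}{2K(1-\eta^2)}\Big)\Lambda\le|s|+\frac{\sqrt V}{K}\av{|e^{KZ_{12}/\sqrt V}-1|}.
\]
The last term is $o(\sqrt V)$ in $L^2$, and $\E s^2\le V$. Taking $\eta$ close to 1 and then $K$
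large shows that $\E(\Lambda-|s|)_+^2=o(V)$.

The eigenvalues above $\sqrt V/M$ have sum at most $\Lambda$. The others have sum of squares at
most $\Lambda\sqrt V/M$. Therefore
\[
\kappa_1\le\Lambda+\sqrt V/M,\qquad S+S'\le\Lambda^2+2\Lambda\sqrt V/M .
\]
Since $M$ is arbitrary, $\E(S+S')\le\E s^2+o(V)$. On the other hand $\E s^2\le\E S$, by
(\ref{BZ}) and Lemma 4. We conclude that
\be\label{one}
\B(Z,Z)=o(V),\qquad\E S'=o(V),\qquad\E(\kappa_1-|s|)_+^2=o(V).
\ee

{\it Step 2: the limiting measure of triangles.} Let $z=-(Z_{23},Z_{13},Z_{12})/a$, and let $\nu$
be the law of $z$ multiplied by $a^2/V$. The measures $|z|^2\nu(dz)$ have mass 3, and by (D2)
they are tight in $\mathbb R^3\setminus\{0\}$. It suffices to prove the theorem along
subsequences. So we may assume that there is a measure $\nu_\infty$ on
$\mathbb R^3\setminus\{0\}$ with $\int\Phi\,d\nu\to\int\Phi\,d\nu_\infty$ for all continuous
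$\Phi$ such that $|\Phi|\le C|z|^2$. Since $\E Z_+^2=o(V)$, this measure is carried by
$\{z_1,z_2,z_3\ge0\}$.

For bounded continuous $\psi$ put
\[
F_\psi(z)=\sum_iz_i\,\psi(z_i)\,(z_1+z_2+z_3-2z_i).
\]
Then $\int F_\psi\,d\nu=-3\B(Z,g)/V$ with $g=Z\psi(-Z/a)$. By Lemma 4, the Cauchy-Schwarz
inequality for $\B$ and (\ref{one}), this tends to zero. Thus
\be\label{zero}
\int F_\psi\,d\nu_\infty=0 .
\ee
For $\psi=1$ we recognize Heron's formula. If the $z_i$ are nonnegative, then $F_1\ge0$ exactly
when the $\sqrt{z_i}$ are the sides of a triangle, and $F_1=0$ exactly when that triangle is flat.

{\it Step 3: $F_1\ge0$ holds $\nu_\infty$-almost everywhere.} Let $\chi\ge0$ be continuous with
compact support in $\{F_1<0\}$. We show that $(a^2/V)\,\E\chi(z)\to0$. Fix $\epsilon>0$ and split
the samples according to the size of $s$.

Consider first the measures $(a^2/V)\,\Prob(\,\cdot\,;|s|>\epsilon a)$, whose mass is at most
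$\epsilon^{-2}$. Under them $s/a$ and $u_k/a$ have second moment at most 1. The second moment of
$v_k/\sqrt a$ is at most $\E[\kappa_1|s|]/(\epsilon V)\le1/\epsilon$. The second moments of
$\rho_{kl}/a$ and $(Z_{kl})_+/a$ tend to zero. Take a subsequential weak limit of the rescaled
variables, and keep the names $s,u_k,v_k$. By de Finetti's theorem the pairs $(u_k,v_k)$ are
conditionally independent, given $s$ and their common random law. By (\ref{dec}),
$s+u_1+u_2+v_1v_2\le0$ almost everywhere. By continuity this inequality holds for any two points
in the support of the random law, in particular for two equal points. Hence
$r_k=-(s+2u_k+v_k^2)/2\ge0$, and the coordinates of $z$ are
\[
\tfrac12(v_k-v_l)^2+r_k+r_l .
\]
These are squared distances between the three Euclidean points $(v_k/\sqrt2,\sqrt{r_k}\,e_k)$,
with $e_1,e_2,e_3$ orthonormal. So $F_1\ge0$ in the limit, and the contribution of these samples
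tends to zero.

Next consider $|s|\le\epsilon a$. The function $F_1$ vanishes on the three lines obtained by
permuting the coordinates of $(0,t,t)$, $t\in\mathbb R$. Hence $\chi$ is at most a constant times
the squared distance to their union. If we keep in (\ref{dec}) only the $u_k$ of largest modulus,
we obtain a point on one of these lines. Therefore
\[
a^2\chi(z)\le C\Big(s^2+\sum_{k<l\le3}\big(|u_ku_l|+v_k^2v_l^2+\rho_{kl}^2\big)\Big),\qquad
a^2\av{\chi(z)}\le3C\big(s^2+\av{|u_1|}^2+\kappa_1^2+S'\big).
\]
Since $u_1=\av{Z(\sigma^1,\cdot)}-s$, we have
$\av{|u_1|}\le\av{|Z_{12}|}+|s|\le2|s|+2\av{(Z_{12})_+}$. By (\ref{one}), the contribution of
these samples is at most $C'V^{-1}\E[s^2;|s|\le\epsilon a]+o(1)$. Splitting $\av{|Z_{12}|}$ at the
level $a/K$ gives
\[
|s|\le\frac Ka\av{Z_{12}^2}+\av{Z_{12}^2;|Z_{12}|<a/K}^{1/2},
\]
and hence
\[
\E[s^2;|s|\le\epsilon a]\le2\epsilon KV+2\,\E[Z^2;|Z|<a/K].
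\]
Letting $\epsilon\to0$ and then $K\to\infty$, and using (D2), completes the step.

{\it Step 4: conclusion.} By Step 3 and (\ref{zero}) with $\psi=1$, almost every triangle is flat.
Up to a permutation, $z=(x^2,y^2,(x+y)^2)$ with $x,y\ge0$. At such a point
\[
F_\psi=2xy(x+y)\big[x\psi(x^2)+y\psi(y^2)-(x+y)\psi((x+y)^2)\big].
\]
For $\psi(t)=e^{-|t|}$ this is strictly positive unless $xy=0$. By (\ref{zero}), $\nu_\infty$ is
therefore carried by the permutations of $(0,t,t)$ with $t>0$. There $X/a=0$ and
$(Y/a)^2=t^2=|z|^2/2$. It follows that $\E X^2/V\to0$ and $\E Y^2/V\to3/2$. As
$\E Y\le2\E|Z|+\E|Z|=o(\sqrt V)$, this proves (\ref{main}).

On the same set $\varphi(Y/a)=\frac12\sum_i\varphi(z_i)$, so
$(a^2/V)\,\E\varphi(Y/a)\to\frac32\int\varphi(z_3)\,d\nu_\infty$. For every $\delta>0$ we have
$\Prob(|Z|>\delta a)\le V/(\delta a)^2$, and this probability also tends to zero. So, up to
$o(V/a^2)$, the average $\E\varphi(|R-R'|/a)$ comes from events in which one of $R,R'$ deviates
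from the mean and the other stays within $\delta a$ of it. Letting $\delta\to0$, we find
$(a^2/V)\,\E\varphi(|R-R'|/a)\to2\int\varphi(z_3)\,d\nu_\infty$. This proves (\ref{shape}). \eop

We give two cases in which (D1) and (D2) hold, with $R=Q$ and $a=1$.

The first is any fixed graph as $\beta\to\infty$. The ground state is almost surely unique in the
link variables, so $\epsilon=\Prob(Q\ne1)\to0$. When $Q\ne1$ we have $1-Q\ge2/N$. Hence
$V\asymp\epsilon$ and $Z\le2\epsilon=o(\sqrt V)$, which gives both conditions. Thus every lattice
of fixed size has the limits (\ref{main}) as the temperature goes to zero, and Theorem 1(b) has
no analogue for $X$.

The second holds at every fixed temperature. Join two spins $\sigma_A,\sigma_B$ to each of $n$
other spins, with couplings $J_i$ and $J'_i$, and let $n\to\infty$. If two replicas disagree on
$\sigma_A\sigma_B$ then $Q=0$. This has probability $\epsilon_n=\E[1/(2\cosh^2W)]$, where
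\[
W=\frac12\sum_{i\le n}\log\frac{\cosh\beta(J_i+J_i')}{\cosh\beta(J_i-J_i')} .
\]
The summands are independent, symmetric and nonlattice, so $\epsilon_n\asymp n^{-1/2}$ by the
local limit theorem \cite{Sto}. If instead $\sigma_A\sigma_B$ is fixed to the same value in both
replicas, then $Q$ is an average of $n$ independent signs of mean
$Q_0=\E\tanh^2\beta(J_1+J_1')>0$. Summing Hoeffding's bound over the two values, the probability
that the replicas agree on $\sigma_A\sigma_B$ and $|Q-Q_0|>t$ is at most $4e^{-nt^2/2}$. So
$\sqrt V\asymp n^{-1/4}$, while upward fluctuations are sub-Gaussian on the scale $n^{-1/2}$.
Both conditions follow. This EA model passes the test although $P(Q)$ tends to a single delta
function.

In conclusion, for Gaussian couplings the simultaneous decay of the two ratios, on which
\cite{Rep} bases the reliability of the test, occurs in no dimension and at no temperature. A
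phase whose $P(Q)$ has the droplet shape passes the test and reproduces the RSB histogram of $Y$,
which confirms the objection of \cite{JK}. What separates the two pictures is the value of the
second ratio. For a nontrivial limiting $P(Q)$, Eq.~(\ref{rsb}) gives
\[
\frac{\Var Y}{\Var Q}\to\frac32-\frac9{16}\,\frac{(\E|Q-Q'|)^2}{\Var Q}<\frac32 ,
\]
whereas (D1) and (D2) give exactly $3/2$. We have not determined whether the three-dimensional
model satisfies these conditions, nor proved that the two-dimensional model is paramagnetic. For
$\pm1$ couplings Lemma 4 is not available, and Theorems 1 and 2 remain open.

\end{document}
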